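# Relative induction by forward substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Bocquet, Kaposi and Sattler's *For the Metatheory of Type Theory, Internal Sconing Is Enough* is an induction principle for syntax relative to renamings. We give a short, direct proof. In a context of length $n$, the required computation rule is a triangular system of $n$ equations, so it has exactly one solution. Existence of the solution gives the section, and uniqueness makes it natural. The argument proves all four relative induction principles of that paper at once. It also shows that the section is unique, and it does not need a universal property for context extension in the category of renamings.

## 1. Introduction

### The theorem

Let $\mathcal S$ be the initial model of a dependent type theory, and let $F:\mathbf{Ren}\to\mathcal S$ be its category of renamings. In presheaves over $\mathbf{Ren}$ there is an internal model $\mathcal S_F$, whose closed types and terms at a context $r$ are the types and terms of $\mathcal S$ over $Fr$.

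**Relative induction principle** ([1, §5.2]). *Let $\mathbb S^\bullet$ be a displayed higher-order model over $\mathcal S_F$, equipped with*
$$\mathsf{var}^\bullet:\forall A\,(A^\bullet:\mathsf{Ty}^\bullet(A))\,(x:\mathsf{Var}(A))\to\mathsf{Tm}^\bullet(A^\bullet,\mathsf{var}\,x).$$
*Then the displayed first-order model $\mathbf{Scone}_{\mathbb S^\bullet}$ has a section $[\![-]\!]$ with*
$$[\![\mathsf{var}_A\,x]\!]=\mathsf{var}^\bullet([\![A]\!],x).$$

The same paper proves versions relative to the empty context, to the cube category $\square$, and to the category $\mathcal A_\square$ of cubical renamings [1, §4 and Appendix C]. Its proofs of canonicity, normalization and parametricity are applications of relative induction.

### Previous proofs

Relative induction principles were introduced in [2]. There they are stated using modalities and "relative sections", and proved by gluing and a displayed inserter.

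The proof in [1] is the simplest I know for the statement above. It builds a *category of sections* over $\mathbf{Ren}$, lifts the terminal object and the context extensions to it, makes it a renaming algebra, and applies the initiality of $\mathbf{Ren}$. The lifting rests on a free-extension theorem for contextual slices.

Uemura [3, §6] and Sterbac and Sterling [4, §5.2] use relative induction for other theories, again over an initial algebra of renamings. Bocquet's thesis [5] concerns general second-order theories. I have not been able to consult it, and my detailed comparison is with [1].

### What is new

The new step is to **deduce naturality from uniqueness**. The two sides of a naturality square solve the same triangular system, so they are equal. This removes the category of sections and all the lifting lemmas.

The resulting Theorem 1 is also stronger than the original. It includes uniqueness, and its one hypothesis on the indexing category concerns objects only. It therefore applies to categories such as weakenings, where the context extensions used in [1] lack their universal property.

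Two ingredients are old.

- A slice is obtained by freely adjoining variables (Lemma 2). This idea goes back to Lambek's functional completeness [6]; see also [7] and [1, Appendix A.2]. We need it only for the initial model, where the usual diagonal argument takes a few lines.
- Evaluating a term in an environment built from its own variables is the familiar last step of normalization by evaluation [8, 9, 10].

Section 2 gives the definitions, Section 3 is the proof, and Section 4 matches the result to the statements in [1]. No lemma of [1] is assumed.

## 2. Definitions and statement

### Models

A *model* is a first-order model in the sense of [1]: a category with families [11] carrying the type and term formers of the theory. These formers are available in every context and commute with substitution. Nothing else about them matters. Morphisms preserve all structure strictly. As in [1], models may live in a larger universe than the syntax.

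We write $1$ for the empty context, $p:\Gamma.A\to\Gamma$ for the projection, and $q$ for the last variable. *Closed* means over $1$.

In the cubical theory, contexts can also be extended by an interval $\mathbb I$ with constants $0,1$. We count $\mathbb I$ as one extra formal type in every context, preserved by substitutions and morphisms. This is only notation: the ordinary type formers do not apply to it.

Let $\mathcal S$ be the initial model. For a context, substitution, type or term $X$ of $\mathcal S$, write $X^E$ for its image under the unique morphism $\mathcal S\to E$. By uniqueness,
$$g(X^E)=X^{E'}\qquad\text{for every morphism } g:E\to E'. \tag{0}$$

### Slices

Let $\Gamma$ be a context of a model $C$. The *contextual slice* $C/\!/\Gamma$ is the following model.

- Its contexts are the telescopes $\Theta$ over $\Gamma$, that is, finite lists of types, each over the extension of $\Gamma$ by the previous ones.
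- Its substitutions $\Theta\to\Theta'$ are the maps $\Gamma.\Theta\to\Gamma.\Theta'$ over $\Gamma$.
- Its types, terms and operations over $\Theta$ are those of $C$ over $\Gamma.\Theta$.

So the closed types and terms of $C/\!/\Gamma$ are the types and terms of $C$ over $\Gamma$.

Since the operations commute with substitution, each $\sigma:\Delta\to\Gamma$ gives a morphism $\sigma^*:C/\!/\Gamma\to C/\!/\Delta$, functorially in $\sigma$. We write it $X\mapsto X[\sigma]$, lifting $\sigma$ through telescopes as usual.

There is also a morphism $C/\!/1\to C$ that sends $\Theta$ to $1.\Theta$ and is the identity on substitutions, types and terms. For $C=\mathcal S$ it is an isomorphism. Indeed, initiality gives it a section, and this section sends $1.\Theta$ to $\Theta$ because it preserves $1$ and extension.

Every context of $\mathcal S$ is therefore uniquely of the form $\Gamma=1.A_1.\cdots.A_n$. We write
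$$q_k=q[p^{\,n-k}],\qquad \bar A_k=A_k[p^{\,n-k+1}]$$
for its $k$-th variable and the type of that variable over $\Gamma$.

### Variables

Let $F:\mathcal R\to\mathcal S$ be a functor. Define a presheaf of models $M$ on $\mathcal R$ by
$$M(r)=\mathcal S/\!/Fr,\qquad M(\rho)=(F\rho)^*.$$

A *system of variables* on $F$ consists of:

- a set $V(r,A)$ for each object $r$ and each type $A$ over $Fr$;
- functorial restriction maps $x\mapsto x[\rho]\in V(r',A[F\rho])$, for $\rho:r'\to r$;
- a term $\mathsf{var}\,x$ of type $A$ for each $x\in V(r,A)$, with $\mathsf{var}(x[\rho])=(\mathsf{var}\,x)[F\rho]$.

In the cubical case we also allow *constants* $0,1\in V(r,\mathbb I)$, preserved by restriction and by $\mathsf{var}$. We require that the variables are the expected ones:

> **(V)** For each $r$, with $Fr=1.A_1.\cdots.A_n$, there are $x_k\in V(r,\bar A_k)$ with $\mathsf{var}\,x_k=q_k$, such that every pair $(A,x)$ with $x\in V(r,A)$ is some $(\bar A_k,x_k)$ or a constant.

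### The statement

**Theorem 1.** *Let $F:\mathcal R\to\mathcal S$ carry a system of variables. Let $D$ be a presheaf of models on $\mathcal R$, and let $\pi:D\to M$ be a natural morphism. For each closed type $B$ of $D(r)$ and each $x\in V(r,\pi B)$, suppose given a closed term $v(B,x)$ of type $B$, such that*
$$\pi\,v(B,x)=\mathsf{var}\,x,\qquad D(\rho)\,v(B,x)=v(D(\rho)B,\;x[\rho]).$$
*If there are constants, suppose also that $v(\mathbb I,0)=0$ and $v(\mathbb I,1)=1$.*

*Then there is exactly one natural morphism $s:M\to D$ such that $\pi s=\mathrm{id}$ and*
$$s_r(\mathsf{var}\,x)=v(s_rA,\;x)\qquad\text{for all }x\in V(r,A).$$

## 3. The proof

Let $\Gamma=1.A_1.\cdots.A_n$ be a context of $\mathcal S$. An *environment* for $\Gamma$ in a model $E$ is a substitution $e:1\to\Gamma^E$. Equivalently, it is a list of closed terms $e_1,\dots,e_n$ of $E$, where $e_k$ has type $A_k^E[e_1,\dots,e_{k-1}]$.

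**Lemma 2.** *The map $h\mapsto(hq_1,\dots,hq_n)$ is a bijection from morphisms $h:\mathcal S/\!/\Gamma\to E$ to environments for $\Gamma$ in $E$. Moreover,*
$$h\bar A_k=A_k^E[hq_1,\dots,hq_{k-1}]. \tag{1}$$

*Proof.* An environment $e$ gives the morphism
$$\mathrm{ev}_e:\ \mathcal S/\!/\Gamma\xrightarrow{(-)^E}E/\!/\Gamma^E\xrightarrow{\ e^*\ }E/\!/1\longrightarrow E,\qquad X\mapsto X^E[e].$$
It sends $q_k$ to $e_k$ and $\bar A_k$ to $A_k^E[e_1,\dots,e_{k-1}]$. So it suffices to show that every $h$ has the form $\mathrm{ev}_e$.

Consider first the target $\mathcal S/\!/\Gamma$ itself. By initiality, the morphism from $\mathcal S$ to it is the weakening $\mathcal S\cong\mathcal S/\!/1\to\mathcal S/\!/\Gamma$. This sends $\Gamma$ to a second copy $\Gamma'$, seen as a telescope over $\Gamma$. It sends any telescope, substitution, type or term $X$ over $\Gamma$ to $X[w]$, where $w:\Gamma.\Gamma'\to\Gamma$ projects onto the second copy. The diagonal $\delta:\Gamma\to\Gamma.\Gamma'$ is an environment for $\Gamma$ in $\mathcal S/\!/\Gamma$, and $w\delta=\mathrm{id}$. Hence
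$$\mathrm{ev}_\delta(X)=X[w][\delta]=X.$$
Now any $h$ preserves substitution and satisfies (0), so $h=h\circ\mathrm{ev}_\delta=\mathrm{ev}_{h\delta}$. ∎

*Proof of Theorem 1.* For $\rho:r'\to r$, call a morphism $h:M(r)\to D(r')$ a *lift of $\rho$* if

- **(a)** $\pi h=M(\rho)$, and
- **(b)** $h(\mathsf{var}\,x)=v(hA,\;x[\rho])$ for all $x\in V(r,A)$.

Condition (a) makes the right side of (b) well typed.

**Every $\rho$ has exactly one lift.** Take $A_k$ and $x_k$ as in (V) for $r$. By Lemma 2, giving $h$ amounts to giving the environment $e_k=hq_k$ in $D(r')$. By Lemma 2 with target $M(r')$, condition (a) says
$$\pi e_k=M(\rho)q_k\qquad(1\le k\le n). \tag{2}$$
Condition (b) holds automatically for constants. By (V) and (1), it therefore says
$$e_k=v\big(A_k^{D(r')}[e_1,\dots,e_{k-1}],\;x_k[\rho]\big)\qquad(1\le k\le n). \tag{3}$$
The right side of (3) involves only $e_1,\dots,e_{k-1}$, so there is at most one solution.

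For existence, suppose $e_1,\dots,e_{k-1}$ have been found and satisfy (2) and (3). By (0) and (2), and then by (1) for the morphism $M(\rho)$,
$$\pi\big(A_k^{D(r')}[e_1,\dots,e_{k-1}]\big)=A_k^{M(r')}[M(\rho)q_1,\dots,M(\rho)q_{k-1}]=M(\rho)\bar A_k .$$
This is the type of $x_k[\rho]$. So the right side of (3) is defined, and we take it as $e_k$. Then $\pi e_k=\mathsf{var}(x_k[\rho])=M(\rho)q_k$, which is (2).

**The section.** The conditions on $s_r$ in the theorem say exactly that it is a lift of $\mathrm{id}_r$. This defines $s_r$ and proves uniqueness.

It remains to prove naturality. Let $\rho:r'\to r$. Both $D(\rho)\,s_r$ and $s_{r'}\,M(\rho)$ satisfy (a), since $\pi$ is natural and $\pi s_r$ and $\pi s_{r'}$ are identities. Both satisfy (b):
$$D(\rho)\,s_r(\mathsf{var}\,x)=D(\rho)\,v(s_rA,\,x)=v\big(D(\rho)\,s_rA,\;x[\rho]\big),$$
$$s_{r'}\,M(\rho)(\mathsf{var}\,x)=s_{r'}\big(\mathsf{var}(x[\rho])\big)=v\big(s_{r'}\,M(\rho)A,\;x[\rho]\big).$$
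So both are lifts of $\rho$, and they are equal. ∎

## 4. The four principles of Bocquet, Kaposi and Sattler

### The indexing categories satisfy (V)

For the functor from the terminal category that selects the empty context, take $V$ empty. Then (V) holds with $n=0$.

For renamings and cubes presented by de Bruijn indices, (V) holds by definition. In [1], however, $\mathbf{Ren}$, $\square$ and $\mathcal A_\square$ are defined by initiality, so we check (V) from that definition.

Call a type *allowed* if it is an ordinary type (for $\mathbf{Ren}$), if it is $\mathbb I$ (for $\square$), or in either case (for $\mathcal A_\square$). Consider data $(\mathcal R,F,V,\mathsf{var})$ as in Section 2, with (V) replaced by the following.

- $V(r,A)$ is empty unless $A$ is allowed, and there are constants if $\mathbb I$ is allowed.
- $\mathcal R$ has a terminal object $1$.
- For each allowed $A$ over $Fr$, there are $p:r.A\to r$ and $q\in V(r.A,A[Fp])$. Through them, maps $\langle\rho,x\rangle:r'\to r.A$ correspond bijectively to pairs of $\rho:r'\to r$ and $x\in V(r',A[F\rho])$.
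- $F$ and $\mathsf{var}$ strictly preserve $1$, extensions, $p$ and $q$.

Each of the three categories is the initial such structure. (In [1], $\square$ is defined without reference to $\mathcal S$, and $F$ is its unique map to $\mathcal S$. An initial object remains initial over $\mathcal S$, so this is the same.)

**Lemma 3.** *The initial such structure $\mathcal R$ satisfies (V).*

*Proof.* Let $\mathcal R'$ have as objects the lists $\ell=(A_1,\dots,A_n)$ for which $|\ell|=1.A_1.\cdots.A_n$ is defined in $\mathcal R$. As variables at $\ell$, keep only the constants and the elements $x_k=q[p^{\,n-k}]$. As morphisms, keep those maps $|\ell'|\to|\ell|$ along which kept variables restrict to kept variables.

Identities, composites, projections and maps to the empty list are kept. A map $\langle\rho,x\rangle$ sends $q$ to $x$ and $y[p]$ to $y[\rho]$, so it is kept exactly when $\rho$ and $x$ are. Thus $\mathcal R'$ is a structure of the same kind, and $|{-}|:\mathcal R'\to\mathcal R$ is a morphism.

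By initiality this morphism has a section $J$. So every $r$ equals $|Jr|$, and every variable at $r$ is a kept variable at $Jr$. Finally, $Fr=1.A_1.\cdots.A_n$ and $\mathsf{var}\,x_k=q_k$, because $F$ and $\mathsf{var}$ preserve extensions. ∎

### Reading the internal statements stage by stage

**Corollary 4.** *The four relative induction principles of [1] hold. In each case below, for every displayed higher-order model $\mathbb S^\bullet$ over $\mathcal S_F$ with the listed data, $\mathbf{Scone}_{\mathbb S^\bullet}$ has a unique section satisfying the listed rules.*

| $\mathcal R$ | Additional data | Computation rules |
|---|---|---|
| terminal category | none | none |
| $\mathbf{Ren}$ | $\mathsf{var}^\bullet$ | $[\![\mathsf{var}_A\,x]\!]=\mathsf{var}^\bullet([\![A]\!],x)$ |
| $\square$ | $\mathsf{int}^\bullet:(i:\mathcal R.\mathbb I)\to\mathbb I^\bullet(\mathsf{int}\,i)$, sending $0,1$ to $0^\bullet,1^\bullet$ | $[\![\mathsf{int}\,i]\!]=\mathsf{int}^\bullet(i)$ |
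| $\mathcal A_\square$ | both | both |

Here $\mathcal R.\mathbb I$ and $\mathsf{int}$ are the names in [1] for $V$ and $\mathsf{var}$ at the interval.

*Proof.* Models are algebraic structures. So an internal model in presheaves over $\mathcal R$ is a presheaf of models, and internal morphisms are natural morphisms. We identify $M$, $D$ and $v$.

*The base.* By definition, $\mathcal S_F$ is the restriction along $F$ of the internal model of telescopes in presheaves over $\mathcal S$. In that model, types, terms and substitutions over a telescope $\Theta$ are internal functions on the set of tuples of terms of $\Theta$. At stage $\Gamma$, these tuples form the presheaf on $\mathcal S/\Gamma$ represented by $\Gamma.\Theta\to\Gamma$, by the universal property of context extension. By Yoneda, the functions are the types, terms and substitutions of $\mathcal S/\!/\Gamma$, with the operations of $\mathcal S$ and with restriction given by substitution. Thus $\mathcal S_F$ is $M$.

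*The displayed model.* Let $D$ be the total model of $\mathbf{Scone}_{\mathbb S^\bullet}$. Its elements are pairs of an element of $M$ and a displayed element over it. Let $\pi$ be the first projection. Sections of $\mathbf{Scone}_{\mathbb S^\bullet}$ are exactly the natural sections of $\pi$.

*The operation $v$.* In the scone, displayed types and terms over the empty context are functions on a singleton, with values in $\mathsf{Ty}^\bullet$ and $\mathsf{Tm}^\bullet$. Hence a closed ordinary type of $D$ is a pair $(A,A^\bullet)$ with $A^\bullet:\mathsf{Ty}^\bullet(A)$. A closed term of it is a pair $(a,a^\bullet)$ with $a^\bullet:\mathsf{Tm}^\bullet(A^\bullet,a)$. Likewise, a closed interval term is a pair $(j,j^\bullet)$ with $j^\bullet:\mathbb I^\bullet(j)$. Put
$$v\big((A,A^\bullet),x\big)=\big(\mathsf{var}\,x,\ \mathsf{var}^\bullet(A^\bullet,x)\big),\qquad v(\mathbb I,i)=\big(\mathsf{int}\,i,\ \mathsf{int}^\bullet(i)\big),$$
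using whichever clauses apply. This operation lies over $\mathsf{var}$ by construction and preserves constants by assumption. It commutes with restriction because $\mathsf{var}^\bullet$ and $\mathsf{int}^\bullet$ are maps of presheaves.

Condition (V) was checked above, so Theorem 1 applies. The second component of its equation $s_r(\mathsf{var}\,x)=v(s_rA,x)$ is the listed computation rule. ∎

## 5. Comparison with the original proof

| Step in [1] | Here |
|---|---|
| Free-extension theorem for slices of arbitrary models, by a diagram chase through iterated slices (Appendix A.2) | Lemma 2: $h=h\circ\mathrm{ev}_\delta=\mathrm{ev}_{h\delta}$ |
| Category of sections, as a pullback of categories of displayed models, and its generic section (§6) | Not needed |
| Lifting the terminal object (Appendix A.3) | Not needed |
| A compatibility condition and its verification (Appendix A.3) | Not needed |
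| Lifting local representability (Appendix A.3) | The recursion (3) |
| An algebra structure on the category of sections and an initiality argument, for each of $\mathbf{Ren}$, $\square$, $\mathcal A_\square$ (Appendices A.4 and C) | Two lifts of $\rho$ are equal |

The initiality of the indexing category appears here only in Lemma 3, which says that its variables are de Bruijn indices. That lemma involves no displayed model or section, and it is unnecessary if renamings are defined concretely.

The proof also gives an explicit formula for the section:
$$s_r(X)=X^{D(r)}[e],$$
where $e$ solves (3) for $\rho=\mathrm{id}_r$. One interprets $X$ by ordinary initiality and then substitutes the values of the variables, computed from left to right.

Finally, the proof of Theorem 1 never decomposes a morphism of $\mathcal R$, and (V) passes to every subcategory. So the theorem holds over order-preserving weakenings, over injective renamings, and over cubes without diagonals, with $D$ and $v$ given only over the smaller category. The proof in [1] does not apply to these categories as it stands, because they lack the maps $\langle\mathrm{id},x\rangle:r\to r.A$ that duplicate a variable.
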